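\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,stmaryrd,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\Flat}{\mathbb{F}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Po}{\mathscr{P}}
\newcommand{\No}{\mathscr{N}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\trace}{\mathbin{\vrule height 1.3ex width .12ex
  \vrule height .12ex width .9ex}}

\title{A short proof of the structure theorem for flat chains with finite mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

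\begin{document}

\begin{abstract}
We give a short proof of a theorem of Alberti and Marchese: a flat
$k$-chain $T$ of finite mass in $\R^d$, with $1\le k<d$ and coefficients in a
normed Abelian group, coincides with the restriction to a Borel set of a cycle
of mass at most $(2+\eps)\Mass(T)$. We fill $\partial T$ with countably many
simplexes, and we replace each of them with a low cone over its own boundary.
This replacement creates no error, so that no homotopy estimate and no
iterative correction are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The boundary of a flat chain with finite mass can have infinite mass. The
basic examples are obtained by restricting a normal current to a Borel set,
for instance a segment to a Cantor set of positive length. Alberti and Marchese
showed in \cite[Theorem 1.1]{AM} that there are no other examples, and that in
positive codimension the normal current can be taken to be a cycle, with
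roughly twice the mass.

The aim of this note is to give a simpler proof of their result, which we
state below. Throughout, $G$ is a complete normed Abelian group and
$K\subset\R^d$ is a compact convex set with interior points. The notation is
explained in Section~\ref{s:chains}, and the proof occupies
Section~\ref{s:proof}.

\begin{theorem}\label{t:main}
Assume that $1\le k<d$, that $T\in\F_k^G(K)$ has finite mass, and that
$\eps>0$. Then one can find $T'\in\No_k^G(K)$ and a Borel set $E\subset K$
satisfying
\begin{itemize}
\item[(i)] $\partial T'=0$,
\item[(ii)] $T'\trace E=T$,
\item[(iii)] $\Mass(T')\le\Mass(T)+(1+\eps)\,\Flat(T)\le(2+\eps)\,\Mass(T)$.
\end{itemize}
For $G=\Z$, the cycle $T'$ is an integral current.
\end{theorem}

As in \cite{AM}, we take $T'=T-R$, where $R$ has the same boundary as $T$ and
lives on a set which is negligible for the mass measure $\mu_T$. The
difference is in the construction of $R$.

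In \cite[\S 3]{AM} a polyhedral approximation of $T$ is first contracted into
the interior of $K$, and then translated, transversally to all its simplexes,
so as to become singular with respect to $\mu_T$. Both motions displace the
boundary, and their cost is estimated with the homotopy formula. What is left
over is a new flat chain of small mass, to which the whole construction is
applied again, and so on infinitely many times.

Here singularity is achieved without moving any boundary. The definition of
the flat norm already provides a countable sum of simplexes with boundary
$\partial T$. We replace each simplex $\sigma$, once and independently of the
others, with the cone over $\partial\sigma$ from a point slightly off the
barycenter; for $k=1$, a segment is replaced by the other two sides of a thin
triangle. The cone stays in $K$ by convexity and has exactly the same boundary
as $\sigma$. Hence there is no error to estimate or to correct, and the
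contraction, the homotopy formula and the recursion all disappear. The only
geometric ingredient, Lemma~\ref{l:cone}, concerns a single Euclidean simplex
and involves neither $G$ nor the flat norm.

Let us indicate what is borrowed. The telescoping series which fills
$\partial T$ is classical: it appears in \cite[Proposition 2.1]{AM} and,
earlier, in White's \cite[Proposition 5.2]{Wh}. When $T$ lies in a hyperplane,
White also makes the filling singular, by translating the approximating chains
off that hyperplane. The idea of choosing among uncountably many competitors,
of which a finite measure can charge only countably many, is taken from
\cite[Corollary 3.2]{AM}. Pushing a cell into a simplex of higher dimension
while fixing its boundary is a familiar device, used for a different purpose
in \cite{CS}, for example.

For $k=1$ and real coefficients, the theorem has been extended to metric
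currents in Banach spaces by Bate, Caputo, Tak\'a\v{c}, Valentine and Wald
\cite{BCTVW}, who adapt the scheme of \cite{AM}, and by Arroyo-Rabasa and
Bouchitt\'e \cite[Theorem C]{AB}. The latter argument is the closest to ours
in outline: a filling is obtained as a series and is then modified to be
singular, with mass controlled by the Kantorovich--Rubinstein norm of
$\partial T$. It is specific to dimension one, since it views $\partial T$ as
an element of the Arens--Eells space.

\section{Flat chains with coefficients in a group}\label{s:chains}

We work in the setting of \cite{AM}, which is that of Fleming \cite{Fl}; a
summary can be found in \cite[\S 1.1]{Wh}. Only the foundational facts listed
here will be used.

\subsection{Polyhedral chains}
Simplexes are closed and nondegenerate, and $\sigma^\circ$ denotes the
relative interior of the simplex $\sigma$. The group $\Po_k^G(K)$ consists of
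the finite sums $P=\sum_\ell g_\ell\cur{\sigma_\ell}$, with $g_\ell\in G$ and
$\sigma_\ell\subset K$ oriented $k$-simplexes, up to the usual identifications
under subdivision and change of orientation. The boundary of $P$ is
$\partial P:=\sum_\ell g_\ell\,\partial\cur{\sigma_\ell}$. The simplexes can
always be chosen non-overlapping, and in that case the \emph{mass} is
$\Mass(P):=\sum_\ell\|g_\ell\|\Haus^k(\sigma_\ell)$. The \emph{flat norm} is
\begin{equation}\label{e:flat}
\Flat(P):=\inf\big\{\Mass(P-\partial S)+\Mass(S):S\in\Po_{k+1}^G(K)\big\}.
\end{equation}

\subsection{Flat chains and series}\label{ss:series}
Completing $\Po_k^G(K)$ with respect to $\Flat$ gives the group $\F_k^G(K)$ of
\emph{flat chains}, to which $\partial$ extends continuously. The mass is
extended by relaxation; it is subadditive and $\Flat$-lower semicontinuous,
and $\Flat\le\Mass$. The group $\No_k^G(K)$ of \emph{normal currents} consists
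of the flat chains $T$ with $\Mass(T)+\Mass(\partial T)<\infty$.

If $\sum_n\Mass(Q_n)<\infty$, then $\sum_nQ_n$ converges in the flat norm to
some chain $R$, by completeness. By lower semicontinuity,
$\Mass(R)\le\sum_n\Mass(Q_n)$, and the same estimate for the tails shows that
the series converges in mass.

\subsection{Restriction to Borel sets}\label{ss:restriction}
A chain $T\in\F_k^G(K)$ of finite mass has a \emph{restriction} $T\trace E$ to
every Borel set $E\subset K$, with the following properties, see
\cite[\S 4]{Fl}:
\begin{itemize}
\item[(a)] $T\trace E$ is additive in $T$, and
$T=T\trace E+T\trace(K\setminus E)$;
\item[(b)] $\mu_T(E):=\Mass(T\trace E)$ defines a Borel measure with
$\mu_T(K)=\Mass(T)$;
\item[(c)] if $T=g\cur{\sigma}$, then $\mu_T(E)=\|g\|\Haus^k(\sigma\cap E)$.
\end{itemize}
By (a) and (b), the map $T\mapsto T\trace E$ is continuous in mass. By (c),
the restriction of $g\cur{\sigma}$ to a Borel set disjoint from $\sigma^\circ$
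is zero.

\subsection{Integer coefficients}\label{ss:integers}
For $G=\Z$ with the usual norm, flat chains of finite mass are rectifiable,
and therefore normal currents are integral, see \cite[4.2.16]{Fe}. This fact
serves only for the last sentence of Theorem~\ref{t:main}.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

From now on $1\le k<d$, and $\mu$ is a finite positive Borel measure on $K$.
The first step is to move one simplex away from $\mu$ while keeping its
boundary fixed.

\begin{lemma}\label{l:cone}
Given an oriented $k$-simplex $\sigma\subset K$ and $\lambda>1$, there are
oriented $k$-simplexes $\sigma_0,\dots,\sigma_k\subset K$ such that
\begin{itemize}
\item[(i)] $\mu(\sigma_j^\circ)=0$ for every $j$,
\item[(ii)] $\sum_j\Haus^k(\sigma_j)\le\lambda\,\Haus^k(\sigma)$,
\item[(iii)] $\sum_j\partial\cur{\sigma_j}=\partial\cur{\sigma}$.
\end{itemize}
\end{lemma}

\begin{proof}
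Let $b$ be the barycenter of $\sigma$ and let $f_0,\dots,f_k$ be its
$(k-1)$-faces. Since $k<d$ and $K$ has interior points, there is $q\in K$
outside the affine hull of $\sigma$. For $t\in[0,1]$ let $p_t:=(1-t)b+tq$, and
let $\sigma_j(t)\subset K$ be the $k$-simplex with base $f_j$ and apex $p_t$.

For fixed $j$, the $k$-planes spanned by the simplexes $\sigma_j(t)$ are all
distinct. Indeed, an affine subspace containing $f_j$ and two of the points
$p_t$ contains $b$ and $q$, hence $\sigma$ and $q$, and so has dimension at
least $k+1$. Two of these planes therefore meet only along the affine hull of
$f_j$, and the sets $\sigma_j(t)^\circ$, $t\in[0,1]$, are pairwise disjoint.
As $\mu$ is finite, the simplexes $\sigma_j:=\sigma_j(t)$ satisfy (i) for all
but countably many $t$.

The sum $\sum_j\Haus^k(\sigma_j(t))$ is continuous in $t$, and it equals
$\Haus^k(\sigma)$ at $t=0$, because the simplexes $\sigma_j(0)$ subdivide
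$\sigma$. We can thus fix $t>0$ for which both (i) and (ii) hold.

Finally, $\sigma,\sigma_0,\dots,\sigma_k$ are the $k$-faces of the
$(k+1)$-simplex $\Delta$ with base $\sigma$ and apex $p_t$. Orient $\Delta$
and the $\sigma_j$ so that
$\partial\cur{\Delta}=\cur{\sigma}-\sum_j\cur{\sigma_j}$. Then (iii) is the
identity $\partial\partial\cur{\Delta}=0$.
\end{proof}

The chain $R$ is now obtained by applying the lemma to every simplex of a
telescoping series.

\begin{proposition}\label{p:filling}
Given $T\in\F_k^G(K)$ and $c>\Flat(T)$, there are $R\in\F_k^G(K)$ and a Borel
set $E\subset K$ such that
\[
\partial R=\partial T,\qquad \Mass(R)\le c,\qquad R\trace E=0,\qquad
\mu(K\setminus E)=0.
\]
\end{proposition}

\begin{proof}
Fix $\delta>0$ and $\lambda>1$ with $\lambda(\Flat(T)+3\delta)\le c$. Set
$P_0:=0$, and for $n\ge1$ take $P_n\in\Po_k^G(K)$ with
$\Flat(T-P_n)\le2^{-n}\delta$. By \eqref{e:flat}, subtracting a suitable
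boundary from $P_n-P_{n-1}$ gives $Z_n\in\Po_k^G(K)$ with
\[
\partial Z_n=\partial P_n-\partial P_{n-1},\qquad
\Mass(Z_n)\le\Flat(P_n-P_{n-1})+2^{-n}\delta.
\]
By the triangle inequality,
\begin{equation}\label{e:sum}
\sum_{n\ge1}\Mass(Z_n)\le\Flat(T)+2\sum_{n\ge1}\Flat(T-P_n)+\delta
\le\Flat(T)+3\delta.
\end{equation}

Write $Z_n$ using non-overlapping simplexes, and replace each of its terms
$g\cur{\sigma}$ with $\sum_jg\cur{\sigma_j}$, where the $\sigma_j$ are given
by Lemma~\ref{l:cone}. The resulting polyhedral chain $Q_n$ satisfies
$\partial Q_n=\partial Z_n$ and, by subadditivity,
$\Mass(Q_n)\le\lambda\Mass(Z_n)$. By \eqref{e:sum} and \S\ref{ss:series}, the
series $R:=\sum_{n\ge1}Q_n$ converges in mass, $\Mass(R)\le c$, and
\[
\partial R=\lim_{m\to\infty}\sum_{n=1}^m\partial Z_n
=\lim_{m\to\infty}\partial P_m=\partial T.
\]

Let $E$ be the set obtained by removing from $K$ the relative interiors of all
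the new simplexes. These are countably many $\mu$-null Borel sets, so
$\mu(K\setminus E)=0$. By \S\ref{ss:restriction} we have $Q_n\trace E=0$ for
every $n$, and hence $R\trace E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $T=0$, take $T':=0$ and $E:=K$. Otherwise $\Flat(T)>0$, and we apply
Proposition~\ref{p:filling} with $\mu:=\mu_T$ and $c:=(1+\eps)\Flat(T)$. The
chain $T':=T-R$ satisfies (i) and, since $\Flat\le\Mass$, also (iii). In
particular it is normal, and it is integral if $G=\Z$, by
\S\ref{ss:integers}. From $R\trace E=0$ and $\mu_T(K\setminus E)=0$ we get
$T'\trace E=T\trace E=T$, which is (ii).
\end{proof}

\begin{remark}
The chain $R$ is rectifiable, being the sum of a series of polyhedral chains
that converges in mass. Thus the argument also recovers
\cite[Proposition 3.3 and Remark 3.4]{AM}, for an arbitrary measure $\mu$. The
bound in terms of $\Flat(T)$ in Theorem~\ref{t:main}(iii) is not stated in
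\cite{AM}, although it can be deduced from that proposition.
\end{remark}

\end{document}
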